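\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\paa}{\mathsf{par}}
\DeclareMathOperator{\Chi}{\mathsf{Chi}}
\DeclareMathOperator{\lev}{lev}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\dd}{\mathcal D}
\newcommand*{\ee}{\mathcal E}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\xx}{\mathcal X}
\newcommand*{\tcal}{\mathscr T}
\newcommand*{\escr}{\mathscr E_V}
\newcommand*{\quasi}[1]{\mathscr Q(#1)}
\newcommand*{\dzn}[1]{\dd^\infty(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\slam}{S_{\boldsymbol\lambda}}
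\newcommand*{\ellb}{\boldsymbol\ell}

\begin{document}
\title[The Lambert and Halmos--Bram criteria]
{The range of validity of the Lambert and Halmos--Bram criteria for unbounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two classical characterizations of bounded subnormal operators are examined in the unbounded case. Lambert's criterion is proved for arbitrary operators whose quasi-analytic vectors are not thin, in a doubly exponential sense, in finite-dimensional generating subspaces. The exponent in this condition is shown to be optimal. The criterion is found to fail for an operator having an orthonormal basis of quasi-analytic vectors that spans a core. The directed trees on which the Halmos--Bram condition characterizes subnormality of weighted shifts, with no restriction on growth, are classified. They are the trees in which no branching vertex has a grandparent.
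\end{abstract}
\maketitle

\section{Introduction}
A bounded subnormal operator can be recognized from the inner products of its powers. Halmos \cite{hal} and Bram \cite{bra} characterized subnormality by a positive definiteness condition. Lambert \cite{lam}, following Embry \cite{emb}, showed that it is enough for $\{\|S^nf\|^2\}_{n=0}^\infty$ to be a Stieltjes moment sequence for every vector $f$. For unbounded operators with invariant domain both conditions remain necessary, but neither is sufficient (cf.\ \cite{cod,sch1}). Stochel and Szafraniec restored sufficiency under restrictions on growth. The Halmos--Bram condition suffices if the quasi-analytic vectors form a total set \cite{ss1}, and Lambert's condition suffices if the domain consists of analytic vectors \cite[Theorem 7]{ss2}.

Weighted shifts on directed trees, introduced in \cite{jjs1}, have become a main testing ground for such criteria. Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel proved that a consistent system of measures makes such a shift subnormal. They deduced that Lambert's criterion holds for shifts whose basis vectors are quasi-analytic \cite[Theorem 5.3.1]{bjjs1}, the first step beyond analytic vectors. Without a growth restriction, Lambert's condition does not even imply hyponormality on trees \cite{jjs2} (see \cite{bjjs3,bjjs4} for composition operators). Non-hyponormal operators, however, already violate the first Halmos--Bram inequality. This leaves two questions.
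\begin{enumerate}
\item[(Q1)] Does Lambert's criterion hold for a {\em general} operator with sufficiently many quasi-analytic vectors, and how many are needed?
\item[(Q2)] Does the Halmos--Bram criterion hold for weighted shifts on directed trees with {\em no} restriction on growth?
\end{enumerate}
We are not aware of a published answer to either. Both are answered here.

Concerning (Q1), a total set is not enough. Corollary \ref{basis} gives a non-subnormal operator satisfying Lambert's condition which has an orthonormal basis of quasi-analytic vectors spanning a core. It is a weighted shift on a directed graph in which each vertex has at most two parents. All its cyclic restrictions are subnormal (cf.\ the question studied in \cite{sza}), and it can be made to satisfy the Halmos--Bram inequalities up to any given order. On the other hand, very small sets of quasi-analytic vectors do suffice. Lambert's criterion holds unless, in finite-dimensional generating subspaces, these vectors lie within $\exp(-\exp j)$ of the $j$th member of a sequence of hyperplanes for infinitely many $j$ (Theorem \ref{lambert}). In particular, any non-pluripolar set is enough. This becomes false if $j$ is replaced by $j^\alpha$ with $\alpha>1$ (Theorem \ref{counter} and Proposition \ref{sharp}).

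The answer to (Q2) depends on the tree, and Theorem \ref{trees} gives the classification. The Halmos--Bram criterion is valid on a tree if and only if no branching vertex has a grandparent. On these trees subnormality is thus decided by explicit inequalities in the weights, with no determinacy assumption. Every other countable leafless tree carries a shift which satisfies all the Halmos--Bram inequalities and is not subnormal.

Several ingredients are classical. The passage from determinacy to a semispectral measure by polarization is standard (cf.\ \cite{lam,ss2,sza}). A matrix sequence whose scalar compressions are moment sequences need not be a matrix moment sequence (see \cite{bis}, and \cite{ceez} for recent work). Sums of quasi-analytic functions or vectors need not be quasi-analytic \cite{man,rus}, and our interlacing of scales follows that tradition. Lemma \ref{jensen} is a form of the argument behind Krein's indeterminacy condition. Lemma \ref{dich} resembles the theory of convergence sets of power series \cite{lm}. Completing a positive definite array by rapidly growing entries, as in Lemma \ref{model}, is a familiar device (cf.\ \cite{fri}).

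\section{Preliminaries}
\subsection{Notation and terminology}
Hilbert spaces are complex and operators are linear. We write $\dd(S)$ for the domain of an operator $S$ and put $\dzn S=\bigcap_n\dd(S^n)$. A densely defined operator is {\em subnormal} if it has a normal extension in a possibly larger Hilbert space. It is enough that its restriction to a core be subnormal.

Let $\dd\subseteq\dzn S$ be a linear space with $S\dd\subseteq\dd$. We consider the conditions
\begin{gather}
\tag{L}\label{L}
\{\|S^nf\|^2\}_{n=0}^\infty\text{ is a Stieltjes moment sequence for every }f\in\dd,\\
\tag{HB$_k$}\label{HBk}
\sum_{i,j=0}^k\is{S^if_j}{S^jf_i}\ge0\quad\text{for all }f_0,\dots,f_k\in\dd.
\end{gather}
The first is {\em Lambert's condition} on $\dd$. The {\em Halmos--Bram condition} (HB) means that \eqref{HBk} holds for every $k$. If $N$ is a normal extension of $S$, then the sum in \eqref{HBk} equals $\|\sum_jN^{*j}f_j\|^2$, so subnormality implies (HB). In turn, (HB) implies \eqref{L}: take for $f_j$ scalar multiples of $S^jf$, then of $S^{j+1}f$, and apply the Stieltjes theorem.

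\subsection{Moment sequences and quasi-analytic vectors}
We use two classical results (see \cite{sch2}). By the Riesz--Haviland theorem, a linear functional on $\cbb[z,\bar z]$ which is nonnegative on nonnegative polynomials is given by a positive measure on $\cbb$. By the theorems of Carleman and M.~Riesz,
\begin{align}\label{carl}
\begin{minipage}{66ex}
if the moments $t_n$ of a measure $\mu$ on $\rbb_+=[0,\infty)$ satisfy $\sum_{n\ge1}t_n^{-1/2n}=\infty$, then $\mu$ is the only measure on $\rbb_+$ with these moments, and the polynomials are dense in $L^2(\mu)$.
\end{minipage}
\end{align}
(Apply their versions for $\rbb$ to the even measure whose image under $x\mapsto x^2$ is $\mu$.) Here and below $1/0=\infty$.

A vector $f\in\dzn S$ is {\em quasi-analytic} if $\sum_{n\ge1}\|S^nf\|^{-1/n}=\infty$. The set of such vectors is denoted by $\quasi S$. If \eqref{L} holds and $f\in\dd$ is a unit vector, then the next lemma applies to $M_n=\|S^nf\|$.

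\begin{lem}\label{seq}
Suppose that $M_0=1$, $M_n\ge0$ and $M_n^2\le M_{n-1}M_{n+1}$ for $n\ge1$. Put $\varSigma=\sum_{n\ge1}M_n^{-1/n}$. Then\/{\em:}
\begin{enumerate}
\item[(i)] $\varSigma=\infty$ if and only if $\sum_j3^jM_{3^j}^{-1/3^j}=\infty$,
\item[(ii)] if $\liminf_nM_n^{1/n}/n<\infty$, then $\varSigma=\infty$,
\item[(iii)] if $\varSigma=\infty$, then $\sum_{n\ge1}(M_n+\dots+M_{n+m})^{-1/n}=\infty$ for every $m$.
\end{enumerate}
\end{lem}
\begin{proof}
The sequence $M_n^{1/n}$ is nondecreasing. Hence (i) is Cauchy's condensation test, and (ii) holds because the terms of a convergent monotone series are $o(1/n)$. For (iii), put $b_n=\max\{1,M_n^{1/n}\}$. Then $\sum_n1/b_{n+m}=\infty$, also when the sum is restricted to those $n$ for which $b_{n+m}\le n^2$. For such $n$,
\[
(M_n+\dots+M_{n+m})^{1/n}\le(m+1)b_{n+m}^{1+m/n}\le Cb_{n+m}
\]
with $C$ depending only on $m$.
\end{proof}

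\subsection{Weighted shifts on directed trees}
We follow \cite{jjs1}. Let $\tcal$ be a directed tree with vertex set $V$. Each vertex $v$ other than the root (if there is one) has a parent $\paa(v)$. The set of children of $u$ is $\Chi(u)$. We call $u$ {\em branching} if it has at least two children, and we say that $u$ {\em has a grandparent} if $\paa^2(u)$ is defined. The tree is {\em leafless} if every vertex has a child.

The weighted shift $\slam$ with weights $\lambda_v$ acts in $\ell^2(V)$, on its maximal domain, by $(\slam f)(v)=\lambda_vf(\paa(v))$, the value at the root being $0$. It is closed. Let $\escr$ be the linear span of the standard basis $\{e_u\}_{u\in V}$, and assume that $\escr\subseteq\dzn\slam$. For fixed $n$, the vectors $\slam^ne_u$ have disjoint supports, so
\begin{align}\label{trunc}
\|\slam^nf\|^2=\sum_{u\in V}|f(u)|^2\|\slam^ne_u\|^2,\quad f\in\dd(\slam^n).
\end{align}
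Thus $\escr$ is a core, and the inequalities \eqref{HBk} hold on $\dzn\slam$ as soon as they hold for $f_j\in\escr$. For such $f_j$ they are explicit inequalities in the weights. A tree with at least one edge which carries a hyponormal shift with nonzero weights is countable and leafless \cite[Proposition 5.2.1]{bjjs1}, so we consider only such trees.

\section{Lambert's Criterion and Quasi-analytic Vectors}
\subsection{Thin sets}
Let $\xx\neq\{0\}$ be a finite-dimensional inner product space with norm $|\cdot|$. Given $\alpha\ge1$ and a sequence $\ellb=\{\ell_j\}_{j=0}^\infty$ of linear functionals of norm one on $\xx$, set
\[
Z_\alpha(\ellb)=\big\{f\in\xx\colon|\ell_j(f)|\le\exp(-\exp(j^\alpha))\,|f|\text{ for infinitely many }j\big\}.
\]
A subset of $\xx$ is called {\em $\alpha$-thin} if it is contained in some $Z_\alpha(\ellb)$. This does not depend on the inner product, because a constant factor is absorbed by discarding $\ell_0$.

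The function $\sum_je^{-j}\log|\ell_j|$ is plurisubharmonic. It is not identically $-\infty$, since all $\log|\ell_j|$ have the same finite integral over the unit ball, and it equals $-\infty$ on $Z_1(\ellb)$. Hence $1$-thin sets are pluripolar, and in particular they have Lebesgue measure zero.

\begin{lem}\label{dich}
Suppose that $S$ satisfies \eqref{L} on $\dd$ and that $\xx\neq\{0\}$ is a finite-dimensional subspace of $\dd$. Put $M_n=\|S^n|_\xx\|$. Then $M_0=1$ and $M_n^2\le M_{n-1}M_{n+1}$. Moreover, either $\sum_nM_n^{-1/n}=\infty$, or $\quasi S\cap\xx$ is $1$-thin in $\xx$.
\end{lem}
\begin{proof}
The first assertion follows from $\|S^nf\|^2\le\|S^{n-1}f\|\|S^{n+1}f\|$. Assume that $\sum_nM_n^{-1/n}<\infty$. Let $g_j\in\xx$ be a unit eigenvector of $(S^{3^j}|_\xx)^*(S^{3^j}|_\xx)$ for its largest eigenvalue, and put $\ell_j=\is\cdot{g_j}$. Then
\[
\|S^{3^j}f\|\ge M_{3^j}|\ell_j(f)|,\quad f\in\xx.
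\]
If a unit vector $f$ is not in $Z_1(\ellb)$, then $|\ell_j(f)|\ge\exp(-3^j)$ for large $j$. Therefore $\|S^{3^j}f\|^{-1/3^j}\le eM_{3^j}^{-1/3^j}$ for large $j$. Two applications of Lemma \ref{seq}\,(i) give $f\notin\quasi S$.
\end{proof}

\subsection{Sufficiency}
We can now prove Lambert's criterion for general operators.

\begin{thm}\label{lambert}
Let $S$ be a densely defined operator in $\hh$, and let $\{\xx_\iota\}$ be an upward directed family of nonzero finite-dimensional subspaces of $\dzn S$. Suppose that
\begin{enumerate}
\item[(i)] $\dd=\lin\bigcup_{n,\iota}S^n\xx_\iota$ is a core of $S$,
\item[(ii)] for every $\iota$, the set $\quasi S\cap\xx_\iota$ is not $1$-thin in $\xx_\iota$.
\end{enumerate}
Then $S$ is subnormal if and only if it satisfies \eqref{L} on $\dd$.
\end{thm}
\begin{proof}
Only sufficiency requires proof. Any $f,g\in\dd$ lie in $\xx_\iota+\dots+S^m\xx_\iota$ for some $\iota$ and $m$. Thus
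\[
\|S^nf\|+\|S^ng\|\le C(M_n+\dots+M_{n+m}),\quad\text{where }M_n=\|S^n|_{\xx_\iota}\|.
\]
By Lemmas \ref{dich} and \ref{seq}\,(iii), the Stieltjes moment sequence $\|S^nf\|^2+\|S^ng\|^2$ satisfies the hypothesis of \eqref{carl}. In particular, $\{\|S^nf\|^2\}$ has a unique representing measure $\mu_f$. Comparing moments, we get
\[
\mu_{f+g}+\mu_{f-g}=2\mu_f+2\mu_g,\qquad\mu_{cf}=|c|^2\mu_f\ \ (c\in\cbb),\qquad d\mu_{Sf}(s)=s\,d\mu_f(s).
\]
By the Jordan--von Neumann theorem, $f\mapsto\mu_f(\sigma)$ is a quadratic form for each Borel set $\sigma$, and it is bounded by $\|f\|^2$. These forms define a semispectral measure on $\rbb_+$. Let $E$ be its minimal Naimark dilation, acting in $\kk\supseteq\hh$. Then $\mu_f=\is{E(\cdot)f}f$, and the vectors $E(\sigma)f$ with $f\in\dd$ are total in $\kk$.

Put $R=\int\sqrt s\,E(ds)$. Polarizing the formula for $\mu_{Sf}$, we obtain
\[
\is{E(\sigma)Rf}{Rg}=\is{E(\sigma)Sf}{Sg},\quad f,g\in\dd.
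\]
Hence $E(\sigma)Rf\mapsto E(\sigma)Sf$ extends to an isometry $W$ on $E((0,\infty))\kk$ which commutes with $E$. Extend $W$ by the identity on $E(\{0\})\kk$. The operator
\[
U=\begin{bmatrix}W&I-WW^*\\0&W^*\end{bmatrix}
\]
is unitary on $\kk\oplus\kk$ and commutes with $E\oplus E$. So $U(R\oplus R)$ is normal. It maps $f\oplus0$ to $Sf\oplus0$ for $f\in\dd$, and (i) completes the proof.
\end{proof}

Condition (ii) holds if each $\quasi S\cap\xx_\iota$ has positive Lebesgue measure in $\xx_\iota$. Taking all nonzero finite-dimensional subspaces of $\escr$, we recover the validity of Lambert's criterion in \cite[Theorem 5.3.1]{bjjs1}.

\subsection{Counterexamples}
Let $\omega$ be the rotation invariant probability measure on $\{|z|\ge1\}$ defined by
\[
\int h\,d\omega=\frac1{\pi^2}\int_0^\infty\int_0^{2\pi}h\big(\sqrt{1+x^2}\,e^{i\theta}\big)\,\frac{d\theta\,dx}{1+x^2}.
\]

\begin{lem}\label{jensen}
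If $a\in\cbb[z,\bar z]$ is nonnegative on $\cbb$, then $\log a(0)\le\int\log a\,d\omega$.
\end{lem}
\begin{proof}
Fix $\theta$. The product $a(re^{i\theta})a(-re^{i\theta})$ is an even polynomial in $r\in\rbb$, say $p(r^2)$. The polynomial $p(1+x^2)$ takes the value $a(0)^2$ at $x=i$. The Poisson--Jensen inequality in the upper half-plane gives
\[
2\log a(0)\le\frac2\pi\int_0^\infty\log p(1+x^2)\,\frac{dx}{1+x^2}.
\]
Now average over $\theta$.
\end{proof}

We write $\xx[z]$ for the space of polynomials with coefficients in $\xx$, and identify $\xx$ with the constant polynomials.

\begin{thm}\label{counter}
Let $2\le\dim\xx<\infty$, $\alpha>1$ and $k\ge1$. Let $\ellb$ be a sequence of functionals of norm one on $\xx$ such that $\inf_j|\ell_j(g)|>0$ for some $g\in\xx$. Then there is an inner product on $\xx[z]$, making the spaces $z^n\xx$ mutually orthogonal, for which the closure $S$ of multiplication by $z$ has the following properties\/{\em:}
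\begin{enumerate}
\item[(i)] the restriction of $S$ to $\lin\{S^nv\colon n\ge0\}$ is subnormal for every $v\in\dzn S$, and so $S$ satisfies \eqref{L} on $\dzn S$,
\item[(ii)] $S$ satisfies \eqref{HBk} on $\dzn S$,
\item[(iii)] $Z_\alpha(\ellb)\subseteq\quasi S$, and $\quasi S\cap\xx$ spans $\xx$,
\item[(iv)] $S$ is not subnormal.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $Z_\alpha(\ellb)$ spans $\xx$ and that the $\ell_j$ span the dual of $\xx$. Indeed, choose a basis of $\xx$ whose sum is $g$. Form a new sequence with $\ell_j$ in place $2j$ and with the normalized coordinate functionals of this basis, repeated cyclically, in the odd places. If $\alpha$ is replaced by any number in $(1,\alpha)$, then the new set $Z$ contains the old one and the basis.

{\sc Step 1.} {\em The construction.} Let $|g|=1$ and $c=\inf_j|\ell_j(g)|$. Write $(\cdot,\cdot)$ for the given inner product of $\xx$. For $\eta\in(0,1)$ put
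\[
\varPhi(f,h)=(f,h)-(1+\eta)(f,g)(g,h).
\]
Then $\varPhi(g,g)<0$ and $\varPhi(f,f)\ge-|f|^2$. If $\eta$ is small, every unit vector with $\varPhi(f,f)<0$ is close to a unimodular multiple of $g$. We fix $\eta$ so that
\begin{align}\label{cone}
\varPhi(f,f)<0\ \Longrightarrow\ |\ell_j(f)|\ge\tfrac c2|f|\text{ for all }j.
\end{align}
Fix $\beta\in(1,\alpha)$ and put $R_j=\exp(j^\beta)$ for $j\ge0$. Write $\ell_z=\ell_j$ when $R_j\le|z|<R_{j+1}$. Set
\[
w(r)=\exp\Big(-\frac r{\log^2(1+r)}\Big),\qquad d\rho(z)=w(|z|)\,d\omega(z).
\]
The measure $\rho$ has all moments, and $\kappa:=\exp\int\log w(|z|)\,d\omega$ is positive. For $u,v\in\xx[z]$ define
\begin{align}\label{ip}
\is uv=\int\ell_z(u(z))\overline{\ell_z(v(z))}\,d\rho(z)+\varepsilon\,\varPhi(u(0),v(0)).
\end{align}
The number $\varepsilon>0$ will be subject to finitely many smallness conditions.

The spaces $z^n\xx$ are mutually orthogonal, and the integral in \eqref{ip} is positive definite on each of them. The second term affects only $n=0$. So \eqref{ip} is an inner product for small $\varepsilon$. Multiplication by $z$ is an orthogonal sum of maps between finite-dimensional spaces. It is therefore closable, and every $v\in\dzn S$ is the limit of its partial sums in all the seminorms $\|S^n\cdot\|$.

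{\sc Step 2.} {\em Proof of} (i). For $v\in\dzn S$ define a linear functional $L_v$ on $\cbb[z,\bar z]$ by $L_v(z^m\bar z^n)=\is{S^mv}{S^nv}$. We claim that $L_v(a)\ge0$ whenever $a\ge0$. By approximation we may take $v\in\xx[z]$, and then
\[
L_v(a)=\int a(z)\,|\ell_z(v(z))|^2\,d\rho(z)+\varepsilon\,a(0)\,\varPhi(v(0),v(0)).
\]
Only the case $\varPhi(v(0),v(0))<0$, $a(0)>0$ needs attention, and we may assume that $|v(0)|=1$. On each circle centered at $0$ the functional $\ell_z$ is constant. By subharmonicity and \eqref{cone}, the mean of $\log|\ell_z(v(z))|^2$ over this circle is at least $\log(c^2/4)$. Jensen's inequality and Lemma \ref{jensen} now give
\[
\int a\,|\ell_z(v)|^2\,d\rho\ge\exp\int\log\big(a\,|\ell_z(v)|^2w(|z|)\big)\,d\omega\ge\frac{c^2\kappa}4\,a(0).
\]
The claim follows if $\varepsilon\le c^2\kappa/4$. By the Riesz--Haviland theorem, $L_v$ is given by a measure $\mu$ on $\cbb$. The isometry $p(S)v\mapsto p\in L^2(\mu)$ shows that the cyclic restriction is subnormal.

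{\sc Step 3.} {\em Proof of} (ii). For $v_0,\dots,v_k\in\xx[z]$ we have
\[
\sum_{i,j=0}^k\is{S^iv_j}{S^jv_i}=\int\Big|\ell_z\Big(\sum_j\bar z^jv_j(z)\Big)\Big|^2d\rho+\varepsilon\,\varPhi(v_0(0),v_0(0)).
\]
Let $f_j$ be the coefficient of $z^j$ in $v_j$, so that $f_0=v_0(0)$. Projecting onto radial functions, we see that the integral is at least $\int|\ell_z(\sum_j|z|^{2j}f_j)|^2d\rho$. This is a positive definite form on $\xx^{k+1}$, so it dominates $\varepsilon|f_0|^2$ for small $\varepsilon$. Approximation gives (ii).

{\sc Step 4.} {\em Proof of} (iii). Let $f\in Z_\alpha(\ellb)$ and $|f|=1$. Take a large $j$ with $|\ell_j(f)|\le\exp(-\exp(j^\alpha))$, and put $n=\lceil R_j\rceil$. Splitting the integral at $R_j$ and $R_{j+1}$, we get
\[
\|S^nf\|^2\le R_j^{2n}+\exp(-2\exp(j^\alpha))R_{j+1}^{2n}+\sup_{r\ge R_{j+1}}r^{2n}w(r).
\]
The second term is at most $1$, because $n\log R_{j+1}\le2(j+1)^\beta\exp(j^\beta)$ and $\beta<\alpha$. The third is at most $1$ provided that
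\[
2n\le\frac r{\log r\,\log^2(1+r)},\quad r\ge R_{j+1}.
\]
The right-hand side increases for large $r$, and at $r=R_{j+1}$ it is asymptotic to $R_{j+1}/j^{3\beta}$. As $R_{j+1}/R_j\ge\exp(j^{\beta-1})$, the inequality holds for large $j$. Thus $\|S^nf\|^2\le n^{2n}+2$ for infinitely many $n$. By (i) and Lemma \ref{seq}\,(ii), $f\in\quasi S$.

{\sc Step 5.} {\em Proof of} (iv). Suppose that $N$ is a normal extension of $S$, and let $E$ be the spectral measure of $T=N^*N$. For $f\in\xx$ we have $\is{T^nf}g=\is{S^nf}{S^ng}$. Hence, for every polynomial $p$,
\begin{align}\label{pT}
\is{p(T)f}g=\int p(|z|^2)\,\ell_z(f)\overline{\ell_z(g)}\,d\rho+\varepsilon\,p(0)\,\varPhi(f,g).
\end{align}
Let $f\in\quasi S\cap\xx$, and let $\nu$ be the image of $|\ell_z(f)|^2d\rho$ under $z\mapsto|z|^2$. It is carried by $[1,\infty)$. For $n\ge1$, the $n$th moment of $\nu+\is{E(\cdot)f}f+\delta_0$ equals $2\|S^nf\|^2$. By \eqref{carl}, there are polynomials $p_m$ converging to $\chi_{\{0\}}$ in $L^2$ of this measure. Then
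\[
p_m(T)f\to E(\{0\})f,\qquad p_m(0)\to1,\qquad\int|p_m|^2d\nu\to0.
\]
By \eqref{pT} and the Cauchy--Schwarz inequality, $\is{E(\{0\})f}g=\varepsilon\varPhi(f,g)$. In view of (iii), this extends by linearity to all $f\in\xx$. Taking $f=g$ gives $\|E(\{0\})g\|^2<0$, a contradiction.
\end{proof}

The hypothesis of \cite[Theorem 5.3.1]{bjjs1} concerns an orthonormal basis. The next result shows that the theorem breaks down once vertices may have two parents.

\begin{cor}\label{basis}
For every $k\ge1$ there are a closed operator $S$ and an orthonormal basis $\{e_{n,i}\colon n\ge0,\ i=1,2\}$, spanning a core of $S$, such that
\[
e_{n,i}\in\quasi S,\qquad Se_{n,i}\in\lin\{e_{n+1,1},e_{n+1,2}\},
\]
and $S$ has properties {\em(i)}, {\em(ii)} and {\em(iv)} of Theorem {\em\ref{counter}}.
\end{cor}
\begin{proof}
Let $\xx=\cbb^2$, $g=(0,1)$ and $\alpha=2$. For a sequence $\{t_j\}$ in the open unit disc $\mathbb D$ put
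\begin{align}\label{tj}
\ell_j(f)=(f_2-t_jf_1)/\sqrt{1+|t_j|^2}.
\end{align}
Take $\{t_j\}$ dense in $\mathbb D$. Then $\varGamma=\{t\in\mathbb D\colon(1,t)\in Z_2(\ellb)\}$ contains a dense $G_\delta$ subset of $\mathbb D$. The preliminary modification of $\ellb$ is unnecessary, and we use \eqref{ip} as it stands. By Lemma \ref{seq}\,(iii), the vectors $z^n(1,t)$ with $t\in\varGamma$ are quasi-analytic. It remains to find an orthogonal pair of them for each $n$.

Apart from the term containing $\varepsilon$, the form $\|z^nf\|^2$ is a positive multiple of
\[
\sum_jq_j|f_2-t_jf_1|^2=|f_2-\tau f_1|^2+\sigma^2|f_1|^2.
\]
Here $q_j>0$, $\sum_jq_j=1$, and $\tau$ and $\sigma^2$ are the corresponding mean and variance of $\{t_j\}$. Note that $|\tau|^2+\sigma^2=\sum_jq_j|t_j|^2<1$. Choose $\zeta$ with $|\zeta|=1$ and $\operatorname{Re}(\zeta\bar\tau)=0$. The vectors $(1,\tau\pm\sigma\zeta)$ are orthogonal for this form, and $\tau\pm\sigma\zeta\in\mathbb D$. For $n=0$, an orthogonal pair with parameters in $\mathbb D$ persists if $\varepsilon$ is small.

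Passing to the orthogonal complement is a homeomorphism of the projective line. By Baire's theorem, the pair can be moved so that both parameters lie in $\varGamma$.
\end{proof}

\begin{pro}\label{sharp}
For every $\alpha>1$, Theorem {\em\ref{lambert}} becomes false if ``$1$-thin'' is replaced by ``$\alpha$-thin''.
\end{pro}
\begin{proof}
Fix $\gamma\in(1,\alpha)$ and put $r_n=\exp(-\exp(2^{(n+1)\gamma}))$. Let $K$ be the set of all sums $\sum_{n\ge1}\xi_nr_n$ with $\xi_n\in\{0,1\}$, equipped with the coin-tossing measure. Put $t_0=0$, and let $t_j$, $2^n\le j<2^{n+1}$, enumerate the sums of the first $n$ terms. Define $\ellb$ by \eqref{tj}. For each $n$, every $t\in K$ is within $r_n\le\exp(-\exp(j^\gamma))$ of one of these $t_j$. So $\{1\}\times K\subseteq Z_\gamma(\ellb)$. Theorem \ref{counter} gives a non-subnormal $S$ satisfying \eqref{L} with $\{1\}\times K\subseteq\quasi S$.

It remains to check that $\{1\}\times K$ is not $\alpha$-thin. For a functional $\ell$ of norm one, the set of $t\in[0,1]$ with $|\ell(1,t)|\le\delta|(1,t)|$ has diameter $O(\delta)$, uniformly in $\ell$. A set of diameter less than $r_n/2$ determines the first $n$ digits of its points in $K$, so its measure is at most $2^{-n}$. For $\delta=\exp(-\exp(j^\alpha))$ this gives the bound $O(j^{-\alpha/\gamma})$, which is summable. By the Borel--Cantelli lemma, any set $Z_\alpha(\ellb')$ meets $\{1\}\times K$ in a null set.
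\end{proof}

\section{The Halmos--Bram Criterion on Directed Trees}
\subsection{Operators generated by three levels}
The positive part of the classification is a general fact about graded operators. It involves no assumption on growth or multiplicity.

\begin{pro}\label{three}
Let $\hh=\bigoplus_{l\ge0}\hh_l$, and let $\dd_l$ be a dense subspace of $\hh_l$. Let $S$ be an operator with domain $\dd=\lin\bigcup_l\dd_l$ such that $S\dd_l\subseteq\dd_{l+1}$ for all $l$, with equality for $l\ge2$. If $S$ satisfies {\em(HB)} on $\dd$, then $S$ is subnormal.
\end{pro}
\begin{proof}
We start with the usual formally normal extension (cf.\ \cite{ss1}). On finite formal sums $\sum_{j\ge0}\bar z^jf_j$ with $f_j\in\dd$, define a sesquilinear form and two linear maps by
\[
\is{\bar z^jf}{\bar z^ih}=\is{S^if}{S^jh},\qquad A(\bar z^jf)=\bar z^jSf,\qquad B(\bar z^jf)=\bar z^{j+1}f.
\]
The form is nonnegative by (HB). Moreover, $AB=BA$ and $\is{Ax}y=\is x{By}$, whence $\|Ax\|=\|Bx\|$. Both maps pass to the quotient by the null vectors, which contains $\dd$ isometrically. In this quotient let $\ee_l$ be the span of the vectors $\bar z^jf$ with $f\in\dd_{l+j}$. Then $A\ee_l\subseteq\ee_{l+1}$ and $B\ee_{l+1}\subseteq\ee_l$. For $l=0,1,2$ let $\kk_l$ be the completion of $\ee_l$.

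The maps $A\colon\ee_1\to\kk_2$ and $B\colon\ee_1\to\kk_0$ are closable, since their adjoints extend $B|_{\ee_2}$ and $A|_{\ee_0}$. Put
\[
N_0=(B|_{\ee_1})^*,\qquad N_1=\overline{A|_{\ee_1}},\qquad T=N_1N_1^*.
\]
Then $N_0\supseteq A|_{\ee_0}$ and $T\supseteq AB|_{\ee_2}$. The operators $N_0^*=\overline{B|_{\ee_1}}$ and $N_1$ have the same domain, and $\|N_0^*x\|=\|N_1x\|$ on it. Hence $N_0N_0^*=N_1^*N_1$.

Set $\kk_l=\kk_2$ and $N_l=T^{1/2}$ for $l\ge2$. Set $\kk_l=\kk_0$ and $N_l=|N_0|$ for $l<0$. Regard each $N_l$ as acting from $\kk_l$ to $\kk_{l+1}$. Then $N_{l-1}N_{l-1}^*=N_l^*N_l$ for every $l\in\zbb$. So the orthogonal sum $N$ of the operators $N_l$ is normal in $\bigoplus_{l\in\zbb}\kk_l$.

Define $J\colon\dd_l\to\kk_l$ to be the inclusion for $l\le2$, and put $JS^mf=T^{m/2}f\in\kk_{m+2}$ for $f\in\dd_2$ and $m\ge1$. This is a well-defined isometry, because
\[
\|T^{m/2}f\|^2=\is{(AB)^mf}f=\|S^mf\|^2.
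\]
Since $NJ=JS$ on $\dd$, the proof is complete.
\end{proof}

\subsection{An obstruction involving four levels}
The following necessary condition uses the phase of a normal extension.

\begin{lem}\label{phase}
If $S$ is subnormal, $x\in\dd(S^3)$ and $f\in\dd(S)$, then
\begin{align}\label{ineq}
\|Sx\|^2\le\|x\|\Big(\|S^2x\|^2-2\operatorname{Re}\is{S^3x}f+\|Sf\|^2\Big)^{1/2}+\|Sx\|\,\|f\|.
\end{align}
\end{lem}
\begin{proof}
Let $N$ be a normal extension of $S$. Let $W=\varphi(N)$, where $\varphi(z)=\bar z/z$ for $z\ne0$ and $\varphi(0)=1$. Then $W$ is unitary, commutes with $N^*$, and satisfies $WN=N^*$. Therefore
\[
\|Sx\|^2=\is{WN^2x}x=\is{W(N^2x-N^*f)}x+\is{Wf}{Sx}.
\]
The expression in large parentheses in \eqref{ineq} equals $\|N^2x-N^*f\|^2$.
\end{proof}

It is convenient to describe shifts by masses. For a function $f$ on $V$ put $Cf=f\circ\paa$, with value $0$ at the root. If $m\colon V\to(0,\infty)$, then $f\mapsto\sqrt m\,f$ is a unitary equivalence between $C$ in $L^2(V,m)$ and the shift with weights
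\[
\lambda_v=\sqrt{m(v)/m(\paa(v))}.
\]
For fixed functions $f,h$, the numbers $\is{C^if}{C^jh}$ depend linearly on $m$. We write $\chi_v$ for the characteristic function of $\{v\}$.

Let $\tcal_{2,\infty}$ be the rootless tree with vertices $u_n$ ($n\ge1$) and $v_{i,n}$ ($i=1,2$, $n\ge0$), in which
\[
\paa(u_n)=u_{n+1},\qquad\paa(v_{i,0})=u_1,\qquad\paa(v_{i,n+1})=v_{i,n}.
\]

\begin{lem}\label{model}
There are positive masses $m_0$ on $\tcal_{2,\infty}$ for which $C$ satisfies {\em(HB)} on finitely supported functions, while \eqref{ineq} fails for $S=C$, $x=\chi_{u_3}$ and $f=\chi_{v_{1,0}}+2\chi_{v_{2,0}}$.
\end{lem}
\begin{proof}
Put $\lev(u_n)=-n$ and $\lev(v_{i,n})=n$. Write $\gamma_{i,n}=m_0(v_{i,n})$, and let $c_n$ be the total mass of level $n$. Thus $c_{-n}=m_0(u_n)$ for $n\ge1$, and $c_n=\gamma_{1,n}+\gamma_{2,n}$ for $n\ge0$. We prescribe
\[
c_{-3}=100,\quad c_{-2}=9,\quad c_{-1}=3.01,\quad\gamma_{1,0}=\gamma_{2,0}=\gamma_{1,1}=1,\quad\gamma_{2,1}=\tfrac12.
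\]
Then $\|x\|^2=100$, $\|Cx\|^2=9$, $\|C^2x\|^2=3.01$, $\is{C^3x}f=\|Cf\|^2=3$ and $\|f\|^2=5$. So \eqref{ineq} reads $9\le1+3\sqrt5$, which is false. It remains to choose the other masses.

Different levels are orthogonal. Hence the sum in \eqref{HBk} splits into sums indexed by $l\in\zbb$, in which $f_j$ is supported on level $l+j$. The $l$th sum is the quadratic form of a matrix $H_l$ indexed by the vertices of level at least $l$. To describe it, give such a vertex $y$ the {\em degree} $2\lev(y)-l$. If $n$ is the mean of the degrees of $y$ and $y'$, then
\[
H_l(y,y')=\begin{cases}
c_n&\text{if both vertices have negative level},\\
0&\text{if they lie on different branches},\\
\gamma_{i,n}&\text{otherwise, where $i$ is the branch involved}.
\end{cases}
\]
Let $H_l[p,q]$ be the submatrix corresponding to degrees in $[-p,q]$. It involves only masses on the levels $-p,\dots,q$. For fixed $p$ and $q$ there are only finitely many such matrices. Indeed, $H_l[p,q]$ is empty for $l>q$, and for $l<-\max\{p,q\}$ it depends only on the parity of $l$.

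For $(p,q)=(3,1)$, the matrices with $l\ge0$ are empty or positive diagonal. Those with $l=-1$, with even $l\le-2$, and with odd $l\le-3$ are, respectively,
\[
\begin{bmatrix}3.01&1&1\\1&1&0\\1&0&0.5\end{bmatrix},\qquad
\begin{bmatrix}9&3.01\\3.01&2\end{bmatrix},\qquad
\begin{bmatrix}100&9&3.01\\9&3.01&2\\3.01&2&1.5\end{bmatrix}.
\]
All three are positive definite. The trailing principal minors of the first are $0.5$, $0.5$ and $0.005$. Those of the third are $1.5$, $0.515$ and $11.089\ldots$

Suppose that all $H_l[p,q]$ are positive definite. Put $\gamma_{1,q+1}=\gamma_{2,q+1}=t$. Each $H_l[p,q+1]$ either equals $H_l[p,q]$ or is obtained by bordering it with entries that are already fixed. In the latter case the new diagonal block is $[2t]$ or $\operatorname{diag}(t,t)$. Taking Schur complements, we see that these finitely many matrices are positive definite for large $t$. Likewise, the passage from $p$ to $p+1$ adds at most one row and column, and the new mass $c_{-p-1}$ occurs only on the diagonal. So it too can be chosen large enough. Alternating the two steps, we obtain positive masses for which every finite principal submatrix of every $H_l$ is positive definite.
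\end{proof}

\subsection{The classification}
We are ready to answer (Q2).

\begin{thm}\label{trees}
Let $\tcal$ be a countable leafless directed tree. Then the following conditions are equivalent\/{\em:}
\begin{enumerate}
\item[(i)] every weighted shift $\slam$ on $\tcal$ with nonzero weights and $\escr\subseteq\dzn\slam$ which satisfies {\em(HB)} on $\dzn\slam$ is subnormal,
\item[(ii)] no branching vertex of $\tcal$ has a grandparent.
\end{enumerate}
\end{thm}
\begin{proof}
(ii)$\Rightarrow$(i) If $\tcal$ is rootless, then it has no branching vertex, and $\slam$ is a classical bilateral shift. Such a shift with nonzero weights is subnormal if all the sequences $\{\|\slam^ne_u\|^2\}_{n=0}^\infty$ are Stieltjes moment sequences (see \cite[Theorem 5]{ss2} and \cite[Theorem 3.2]{bjjs2}). This condition follows from (HB).

If $\tcal$ has a root, let $V_l$ be the set of vertices at distance $l$ from it. Put $\dd_l=\ell^2(V_l)\cap\dzn\slam$ for $l\le2$, and $\dd_l=\slam^{l-2}\dd_2$ for $l>2$. By (ii), every vertex of $V_l$ with $l\ge2$ has exactly one child. Since the weights are nonzero, $e_v\in\dd_l$ for all $v\in V_l$ and all $l$. So the spaces $\dd_l$ span a core, and Proposition \ref{three} applies.

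(i)$\Rightarrow$(ii) Suppose that a branching vertex $u_1$ has a grandparent. Let $\tcal'$ consist of $u_1$, all its ancestors, and two infinite paths starting at different children of $u_1$. Then $\tcal'$ is a copy either of $\tcal_{2,\infty}$ or of its subtree rooted at some $u_n$ with $n\ge3$. Transfer the masses $m_0$ of Lemma \ref{model} to $\tcal'$, and put $m_0=0$ elsewhere.

Restriction of functions from $\tcal$ to $\tcal'$ commutes with $C$, because $\tcal'$ contains the parents of its vertices. Extension by zero from $\tcal'$ to $\tcal_{2,\infty}$ also commutes with $C$. Hence, for finitely supported functions on $\tcal$, the sums in \eqref{HBk} computed with $m_0$ are nonnegative. Moreover, \eqref{ineq} computed with $m_0$ fails for the functions $x$ and $f$ of Lemma \ref{model}.

Choose positive numbers $\pi_v$ with $\sum_{v\in\Chi(u)}\pi_v=1$ for every $u$. Since $\tcal$ is a tree, there are positive masses $m_1$ with $m_1(v)=\pi_vm_1(\paa(v))$. The operator $C$ is an isometry in $L^2(V,m_1)$, so it satisfies (HB) there.

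For $t>0$, the masses $m=m_0+tm_1$ are positive, and $C^n\chi_u\in L^2(V,m)$ for all $n$ and $u$. By linearity in $m$ and \eqref{trunc}, the corresponding shift satisfies (HB) on $\dzn\slam$. For small $t$ it still violates \eqref{ineq}. By Lemma \ref{phase}, it is not subnormal.
\end{proof}

On $\tcal_{2,\infty}$ the map $\paa$ is everywhere defined and surjective. Thus Lemmas \ref{phase} and \ref{model} also settle the analogous question for composition operators.

\begin{cor}
There is an injective composition operator in an $L^2$-space over a discrete measure space, induced by an at most two-to-one map, whose $C^\infty$-vectors form a core and satisfy {\em(HB)}, and which is not subnormal.
\end{cor}

\end{document}
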